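\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\al{\alpha}
\def\vep{\varepsilon}
\def\vfi{\varphi}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp self-similar asymptotics for first-order mean field games in arbitrary dimensions}
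\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of the first-order mean field games system with a power coupling, and of the associated planning problem, approach the self-similar profile in every space dimension. The convergence holds in $L^p$ for all $p\in[1,\infty]$, at an algebraic rate, throughout the regime $1\ll t\ll T$. The $L^1$ rate is optimal, and the initial distribution may be any measure with finite second moment. This extends a theorem of Munoz for non-degenerate data on the line. The proof combines a convexity property of a relative energy with a new interior estimate: in any dimension, the density is H\"older continuous, and the solution is smooth where the density is positive. We also obtain finite speed of propagation, and we identify the infinite horizon limit for every exponent of the coupling.
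\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the long time behavior of the system
\be\tag{MFG}\label{mfg}
\begin{cases}
-u_t+\frac12|Du|^2=m^\theta & (x,t)\in\R^d\times(0,T),\\
m_t-\dv(mDu)=0 & (x,t)\in\R^d\times(0,T),\\
m(\cdot,0)=m_0,
\end{cases}
\ee
where $d\ge1$, $\theta>0$, and $m_0$ belongs to the space $\cP_2$ of probability measures on $\R^d$ with finite second moment. The system describes a population of agents, with density $m$ and velocity $v=-Du$, who pay for their speed and for the congestion they meet. It is closed either by a terminal cost,
\be\tag{TC}\label{tc} u(\cdot,T)=c_T\,m^\theta(\cdot,T),\ee
or, in the planning problem, by a target distribution,
\be\tag{P}\label{pp} m(\cdot,T)=m_T\in\cP_2.\ee
Both problems are optimality conditions for the action $\iint\big(\frac12m|v|^2+\frac1{1+\theta}m^{1+\theta}\big)$, and we understand solutions in this variational sense (Definition \ref{def:sol}).

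Weak solutions exist in all dimensions \cite{CG,OPS}, and they satisfy Sobolev estimates \cite{GM} and $L^\infty$ bounds \cite{LaSa,Porretta}. Classical regularity rests on the observation of P.-L. Lions \cite{Lions} that $u$ solves an elliptic equation in space-time, which degenerates where $m=0$. It has been established for positive data, when the coupling tends to $-\infty$ at $m=0$ \cite{Mu22,Porretta} or when $d=1$ \cite{MM}. For compactly supported densities on the line, Cardaliaguet, Munoz, and Porretta \cite{CMP} proved H\"older continuity and finite speed of propagation, and found a self-similar solution. In dimension $d$, it takes the form
\be\label{self}
\cM(x,t)=t^{-d\al}M(x/t^\al),\quad M(y)=\Big(R-\frac\lambda2|y|^2\Big)_+^{1/\theta},\quad \cU(x,t)=-\frac{\al|x|^2}{2t}-R\int_1^ts^{2\al-2}ds,
\ee
where $R$ is fixed by $\int M=1$, and
\be\label{alpha}
\al=\frac2{2+d\theta},\qquad\lambda=\al(1-\al),\qquad\text{so that}\quad d\theta\al=2-2\al.
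\ee
The pair $(\cU,\cM)$ solves both equations in $\{\cM>0\}$.

The work closest to ours is that of Munoz \cite[Thm. 1.1]{Mu24}. It treats $d=1$, with $m_0^\theta$ uniformly concave and $C^{1,1}$ on a supporting interval, and shows that the solution approaches \eqref{self} in the scaled $L^p$ norms, $1\le p\le\infty$, if first $T\to\infty$ and then $t\to\infty$. A rate is obtained there for the limit solutions when $\theta<2$. The case $d>1$ is left open, and the endpoint $p=\infty$ is singled out as inaccessible for want of a continuity theorem for $m$ and a gradient bound for $u$. The later papers \cite{CMP2}, on Dirac initial data, and \cite{Mu26}, on optimal free boundary regularity, are also one-dimensional.

We settle the question for all $d$, $\theta$, and $p$. To measure the distance to \eqref{self}, we use the continuous rescaling
\be\label{resc}
\mu(y,t)=t^{d\al}m(t^\al y,t),\qquad w(y,t)=t^{1-\al}v(t^\al y,t)-\al y,
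\ee
and the relative energy
\be\label{Edef}
\cE(t)=\frac12\int|w|^2\mu\,dy+\cS(\mu(\cdot,t)),\qquad \cS(\rho)=\int\Big(\frac{\rho^{1+\theta}}{1+\theta}+\frac\lambda2|y|^2\rho\Big)dy-S_*,
\ee
with $S_*$ chosen so that $\cS(M)=0$. We also set
\[
\sigma^2=\int|x|^2dm_0,\qquad \delta_T(t)=\sigma t^{-\al}+(t/T)^{1-\al}.
\]
The size conditions \eqref{A1} and \eqref{A2} are given in Section \ref{sec:prelim}. For $T\ge1$, the first holds whenever $m_0$ and $m_T$ are fixed and $c_T=O(T)$. The second holds if, in addition, the data have compact support.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\theta>0$, and assume \eqref{A1}. There exist $\beta=\beta(d,\theta)>0$ and $C=C(d,\theta,\kappa)$ such that every solution of \eqref{mfg}--\eqref{tc} or \eqref{mfg}--\eqref{pp} satisfies, for $0<t\le T/2$ and $p\in[1,\infty]$,
\be\label{mainE}\cE(t)\le\frac\al2\sigma^2t^{-2\al}+C(t/T)^{2-2\al},\ee
\be\label{main1}\|(m-\cM)(\cdot,t)\|_{L^1}+t^{1-\al}\big\|m|Du-D\cU|^2(\cdot,t)\big\|_{L^1}^{1/2}\le C\delta_T(t),\ee
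\be\label{mainp}t^{d\al(1-\frac1p)}\|(m-\cM)(\cdot,t)\|_{L^p}\le C\delta_T(t)^{\frac1p+\beta(1-\frac1p)}.\ee
If \eqref{A2} also holds and $1\le t\le T/2$, then
\be\label{mainu}
t^{2-2\al+d\al(1-\frac1p)}\Big(\big\|m|Du-D\cU|^2(\cdot,t)\big\|_{L^p}+\big\|m|u_t-\cU_t|(\cdot,t)\big\|_{L^p}\Big)\le C\delta_T(t)^\beta.
\ee
Quantities weighted by $m$ are understood to vanish where $m=0$.
\end{thm}

\begin{rem}
Taking $d=1$, and letting $T\to\infty$ and then $t\to\infty$, we recover \cite[Thm. 1.1]{Mu24}. The normalization of the mass is harmless, since $m\mapsto h^{-1}m(h^{\theta/2}x,t)$ changes it at will. In \cite{Mu24}, $\cU$ is extended differently outside $\supp\cM$. This does not affect \eqref{mainu}, because $\mu$ has bounded support and equals $|\mu-M|$ outside $\supp M$. For $d=1$ and $\theta<2$, the rate of \cite[Sec. 3.2]{Mu24} reads $\cE=O(t^{1-2\al})$, which \eqref{mainE} improves by a full power of $t$.
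\end{rem}

\begin{rem}
Both exponents in \eqref{mainE} and \eqref{main1} are optimal under \eqref{A1}, and so is the constant $\al/2$. Indeed, $\cM(x-x_0-bt,t)$ solves a planning problem with $m_0$ the Dirac mass at $x_0$. Its rescaling is the translate of $M$ by $x_0t^{-\al}+bt^{1-\al}$, and
\[\cE(t)=\tfrac\al2|x_0|^2t^{-2\al}+\tfrac{1-\al}2|b|^2t^{2-2\al}.\]
One may take $b=0$ or $|b|=T^{\al-1}$.
\end{rem}

The case $p=\infty$ depends on the following interior estimate, which to our knowledge is new for every $d>1$.

\begin{thm}\label{thm:reg}
Let $(m,v)$ solve \eqref{mfg}, with $T\le\infty$. Then $m$ is locally H\"older continuous in $\R^d\times(0,T)$. There is $u\in C^\infty(\{m>0\})$ such that $v=-Du$ and both equations hold classically in $\{m>0\}$. Moreover, with $r=\min(t,T-t)$,
\be\label{reg}
m\le Cr^{-d\al},\qquad r^{(d+1)\al}|Dm|+r|D^2u|\le C(r^{d\al}m)^{-N}\quad\text{in }\{m>0\},
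\ee
where $C$ and $N$ depend only on $d$ and $\theta$.
\end{thm}

Finite speed of propagation is proved in Corollary \ref{cor:supp}. Our last result concerns the limit $T\to\infty$. In \cite{Mu24}, this limit is identified for $d=1$ and $\theta\ge2$, while uniqueness is left open for $\theta<2$. The difference between the kinetic and the potential energy is conserved, and requiring it to vanish selects the limit in all cases.

\begin{thm}\label{thm:inf}
Let $d\ge1$, $\theta>0$, and $m_0\in\cP_2\cap L^{1+\theta}$.
\begin{enumerate}
\item There is exactly one solution $(m,v)$ of \eqref{mfg} with $T=\infty$ that is minimal on every interval $[0,s]$ and satisfies $\frac12\int m|v|^2=\frac1{1+\theta}\int m^{1+\theta}$ for a.e. $t$. It obeys \eqref{mainE}--\eqref{mainp} with $t/T=0$.
\item Let $(m^T,v^T)$ be the minimizer on $[0,T]$ for \eqref{tc}, or for \eqref{pp} with $m_T\in L^{1+\theta}$, and assume \eqref{A1} with a fixed $\kappa$. As $T\to\infty$, $m^T\to m$ locally uniformly in $\R^d\times(0,\infty)$, and $v^T\to v$ locally uniformly in $\{m>0\}$.
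\end{enumerate}
\end{thm}

We now outline the proofs. The rescaling \eqref{resc} comes from \cite{Mu24}, whose Lyapunov functional is the \emph{difference} of the two terms in $\cE$. The direction of its monotonicity changes at a critical exponent, and three separate arguments result. We work with the \emph{sum}, and show in Section \ref{sec:energy} that $t^{2\al}\cE(t)$ is a convex function of $t^2$, for every $\theta$. This uses the displacement convexity formula of \cite{GoSe,LaSa} and the entropy inequality of the porous medium equation \cite{CT,Otto}. Convexity properties in a similar spirit are known for nonlinear diffusions \cite{DT}.

Section \ref{sec:est} contains the estimates. Rather than bounding $Du$, we apply the Bernstein method, used for this system in \cite{Lions,Mu22,Porretta}, to the product $m(1+|Du|^4)$. The equation for $u$ then has a bounded flux, and is uniformly elliptic on each set $\{m\ge\delta\}$. This lets us adapt the theory of very degenerate elliptic equations \cite{SV,CF,BDGP,Mooney}, although here the degeneracy set is unbounded and no Lipschitz bound is available. Galilean invariance upgrades the resulting modulus of continuity to \eqref{reg}. Theorems \ref{thm:main} and \ref{thm:inf} are proved in Sections \ref{sec:fin} and \ref{sec:inf}.

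\subsection*{Questions that remain open}
The exponent $\beta$ comes from De Giorgi's method, and we do not expect it to be optimal. We prove nothing about $u$ in the vacuum region, or about the regularity of the free boundary when $d>1$.

\section{Assumptions and preliminary results}\label{sec:prelim}
The operators $D$ and $\Delta$ act on $x$, and $\nabla=(D,\partial_t)$. Balls are denoted by $B_r$ in $\R^d$ and by $Q_r$ in $\R^{d+1}$. All constants may depend on $d$ and $\theta$. Given $\kappa\ge1$, our assumptions are
\be\label{A1}
\sigma^2\le\kappa T^{2\al},\qquad 0\le c_T\le\kappa T\ \text{ for \eqref{tc}},\qquad\int|x|^2dm_T\le\kappa T^{2\al}\ \text{ for \eqref{pp}},
\ee
and, only where stated,
\be\label{A2}
\supp m_0\subset B_\kappa,\qquad\supp m_T\subset B_{\kappa T^\al}\ \text{ for \eqref{pp}}.
\ee

We equip $\cP_2$ with the Wasserstein distance $W_2$. Let $\cF(\rho)=\frac1{1+\theta}\int\rho^{1+\theta}$, with value $+\infty$ if $\rho$ has no density. A \emph{flow} on an interval $J$ is a curve $m\in C(J;\cP_2)$ together with a Borel field $v$, such that $m_t+\dv(mv)=0$ and $\int|v|^2dm(t)$ is locally integrable in the interior of $J$. We write
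\[
K(t)=\frac12\int|v|^2dm(t),\quad F(t)=\cF(m(t)),\quad V(t)=\frac12\int|x|^2dm(t),\quad\cA_J=\int_J(K+F)\,dt.
\]

\begin{defn}\label{def:sol}
A flow is \emph{minimal} on a compact interval $J$ if $\cA_J$ is finite and least among the flows with the same values at the endpoints. A \emph{solution} of \eqref{mfg} is a flow on $[0,T]$ (on $[0,\infty)$ if $T=\infty$), with $m(0)=m_0$, that is minimal on every compact $J\subset(0,T)$. It solves \eqref{mfg}--\eqref{pp} if $m(T)=m_T$. It solves \eqref{mfg}--\eqref{tc} if, for every $s\in(0,T)$, the cost $\cA_{[s,T]}+c_TF(T)$ is finite and least among the flows with the same value at $s$. The terminal term is omitted if $c_T=0$.
\end{defn}

The action is convex in $(m,mv)$. Its potential part is strictly convex in $m$, and its kinetic part is strictly convex in $v$ for fixed $m$. Hence a minimal flow is determined by its endpoints. For data in $\cP_2\cap L^{1+\theta}$, the direct method gives a minimizer on all of $[0,T]$ (see \cite{OPS}). The local form of the definition also admits singular data of infinite total action. The solutions of \cite{CMP,Mu24} are included: there $u$ is Lipschitz and $C^1$, so the verification inequality \eqref{verif} below applies with $\vep=0$.

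We use two standard facts from optimal transport. The first is \cite[Thm. 8.2.1]{AGS}, together with Jensen's inequality. For the second, see \cite{McCann,CT,Otto} and \cite[Lem. 2.4.13, Thm. 10.4.13]{AGS}.

\begin{thm}\label{thm:ot}
\begin{enumerate}
\item If $J$ is compact and $\int_JK<\infty$, the measures $m(t)$ of a flow are the time marginals of a probability measure on integral curves of $v$. Conversely, if $\eta$ is a probability measure on curves with $\int\|\gamma\|_{H^1(J)}^2d\eta<\infty$, its marginals form a flow with $\int_JK\le\frac12\iint_J|\dot\gamma|^2dt\,d\eta$.
\item The functional $\cS$ is $\lambda$-convex along $W_2$ geodesics, and
\be\label{entropy}
\frac\lambda2W_2^2(\rho,M)\le\cS(\rho)\le\frac1{2\lambda}\int_{\{\rho>0\}}\rho\,|D\rho^\theta+\lambda y|^2dy.
\ee
The first inequality holds for all $\rho\in\cP_2$, and the second when, in addition, $\rho\in L^\infty$ and $\rho^{\theta+1/2}\in H^1$.
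\end{enumerate}
\end{thm}

Pointwise computations will be made on the regularized system
\be\tag{MFG$_\vep$}\label{mfge}
-u_t+\tfrac12|Du|^2=f:=m^\theta+\vep\log m,\qquad m_t-\dv(mDu)=0,\qquad m>0.
\ee
The next result is a special case of \cite[Thm. 1.1]{Mu22}, after a dilation of the torus. Interior smoothness follows from Schauder theory.

\begin{thm}\label{thm:smooth}
Let $\vep,L,n>0$, and let $\rho^1,\rho^2$ be smooth positive probability densities on $\R^d/L\mathbb Z^d$. Then \eqref{mfge} has a periodic solution $(u,m)\in C^3\times C^2$ on $\R^d\times[t_1,t_2]$, smooth for $t_1<t<t_2$, with $m(t_1)=\rho^1$ and $u(t_2)=n(m(t_2)/\rho^2-1)$.
\end{thm}

For a smooth solution of \eqref{mfge}, set
\[H=\tfrac12|Du|^2,\qquad\chi=\theta m^\theta+\vep,\qquad X=\partial_t-Du\cdot D.\]
Then $Df=\chi D\log m$, and $XD\vfi=DX\vfi+D^2uD\vfi$ for any function $\vfi$. The equations give
\be\label{ident}
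X\log m=\Delta u,\qquad Xu=-(H+f),\qquad XDu=-Df,\qquad X\Delta u=|D^2u|^2-\Delta f.
\ee
For periodic solutions, $\frac d{dt}\int m\vfi=\int mX\vfi$, with integrals over one period. Thus, for $q>1$, the function $\vfi_q=\int m^q$ satisfies the displacement convexity formula \cite{GoSe}
\be\label{displ}
\vfi_q'=(q-1)\int m^q\Delta u,\qquad\vfi_q''=(q-1)\int m^q\Big(|D^2u|^2+(q-1)(\Delta u)^2+q\chi|D\log m|^2\Big).
\ee

Given solutions $(u_n,m_n)$ of \eqref{mfge} with $\vep=\vep_n\to0$, we call a curve $\gamma$ \emph{calibrated} if there are curves $\gamma_n\to\gamma$ uniformly and numbers $e_n\to0$ such that
\be\label{calib}
u_n(\gamma_n(s),s)-u_n(\gamma_n(t),t)\ge\frac12\int_s^t|\dot\gamma_n|^2-e_n\qquad\text{for all }s<t.
\ee

\begin{lem}\label{lem:approx}
Let $(m,v)$ be minimal on $J=[t_1,t_2]$. There are $\vep_n\to0$, $L_n\to\infty$, and $L_n$-periodic solutions $(u_n,m_n)$ of \eqref{mfge} on $\R^d\times J$, with $\vep=\vep_n$ and unit mass in $\Omega_n=[-L_n/2,L_n/2)^d$, such that:
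\begin{enumerate}
\item $m_n(t)1_{\Omega_n}\to m(t)$ narrowly for each $t$, $-m_nDu_n\to mv$ in distributions, and $F_n:=\cF(m_n1_{\Omega_n})\to F$ in $L^1(J)$.
\item There is a probability measure $\eta$ on $C(J;\R^d)$, with marginals $m(t)$, whose support consists of calibrated curves.
\end{enumerate}
\end{lem}

\begin{proof}
Convolve $m$ and $mv$ in space with the Gaussian $G_n$ of variance $1/n$, and periodize with period $L\ge1$. Call the results $\rho_n$ and $\rho_nb_n$. They solve the continuity equation, and their kinetic energy per period is at most $K$, by Jensen's inequality. For fixed $n$, $\rho_n$ is bounded independently of $L$. As $L\to\infty$, its restriction to the period cube tends to $G_n*m$ in $L^1$, uniformly in $t$. We may therefore choose $L=L_n\ge n$ so that this $L^1$ distance is at most $1/n$ and $\cF(\rho_n1_{\Omega_n})\le F+1/n$. Next choose $\vep_n$ with $\vep_n(L_n^d+\sup\rho_n)\le1/n$. Let $(u_n,m_n)$ be given by Theorem \ref{thm:smooth}, with $\rho^i=\rho_n(t_i)$.

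We have
\be\label{verif}
\frac d{dt}\int_{\Omega_n}u_n\rho_n\ge-\int_{\Omega_n}\Big(\frac12|b_n|^2+f_n\Big)\rho_n,
\ee
with equality when $(\rho_n,b_n)$ is replaced by $(m_n,-Du_n)$. By convexity, the latter pair therefore gives the smaller value to
\[
\int_J\int_{\Omega_n}\Big(\frac12\rho|b|^2+\frac{\rho^{1+\theta}}{1+\theta}+\vep_n\rho\log\rho\Big)+\frac n2\int_{\Omega_n}\frac{(\rho(t_2)-\rho_n(t_2))^2}{\rho_n(t_2)}.
\]
Write $K_n=\frac12\int_{\Omega_n}m_n|Du_n|^2$. Using $-1\le\rho\log\rho\le\rho^2$ and the Cauchy--Schwarz inequality, we obtain
\be\label{limsup}
\int_J(K_n+F_n)+\frac n2\|m_n(t_2)-\rho_n(t_2)\|_{L^1(\Omega_n)}^2\le\cA_J(m,v)+o(1).
\ee

Let $\eta_n$ be the law of the integral curves of $-Du_n$ in $\R^d$, with initial distribution $m_n(t_1)1_{\Omega_n}$, and let $\bar m_n(t)$ be its marginals. The periodization of $\bar m_n$ is $m_n$. By \eqref{limsup}, $(\eta_n)$ is tight in $C(J;\R^d)$. Along a subsequence, $\eta_n\to\eta$, with marginals $\bar m(t)$, and $-\bar m_nDu_n\to\bar m\bar v$ weakly, with $\int_J\bar K\le\liminf\int_JK_n$.

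The function $m_n-\bar m_n$ is nonnegative, and its mass in $\Omega_n$ is $\bar m_n(\R^d\setminus\Omega_n)$, which tends to $0$ uniformly in $t$. Hence $m_n1_{\Omega_n}\to\bar m$ narrowly and, by Cauchy--Schwarz, $-m_nDu_n\to\bar m\bar v$. In particular, $\bar F\le\liminf F_n$ pointwise. By \eqref{limsup}, the flow $(\bar m,\bar v)$ has the same endpoints as $(m,v)$ and no larger action, so the two coincide. It follows that $\int F_n\to\int F$. Since $\int(F-F_n)_+\to0$ by dominated convergence, part 1 is proved.

By \eqref{ident}, each integral curve of $-Du_n$ satisfies \eqref{calib} with error $e_n(\gamma)=\vep_n\int_J(\log m_n)_-(\gamma(t),t)\,dt$, and
\[\int e_n\,d\eta_n\le\vep_nL_n^d|J|\to0.\]
If $O$ is an open neighborhood of a curve in $\supp\eta$, then $\liminf\eta_n(O)>0$. So, for large $n$, $O$ contains integral curves whose errors tend to $0$. A diagonal argument gives part 2.
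\end{proof}

\section{Convexity of the relative energy}\label{sec:energy}
Here we take for granted Theorem \ref{thm:reg} and the convergence statement of Lemma \ref{lem:conv}. Both are proved in Section \ref{sec:est}, which does not use the present section. Our aim is the following.

\begin{prop}\label{prop:convex}
Let $(m,v)$ solve \eqref{mfg}, with $T\le\infty$. There is a continuous convex function $\Phi$ on $[0,T^2)$, with $\Phi(0)=\al\sigma^2/2$, such that $t^{2\al}\cE(t)\le\Phi(t^2)$ for every $t\in(0,T)$, with equality for a.e. $t$.
\end{prop}

\subsection{Basic properties of the relative energy}
For any flow, $V'=\int x\cdot v\,dm$, so $|V'|^2\le4VK$. Expanding \eqref{Edef}, and using \eqref{alpha} and $\al^2+\lambda=\al$, we find
\be\label{Eexp}
t^{2\al}\cE=\al(V-tV')+t^2(K+F)-S_*t^{2\al}\qquad\text{for a.e. }t.
\ee
After division by $t^2$, this says that $\cA_J$ and $\int_Jt^{2\al-2}\cE$ differ only by boundary terms. In particular, $\cM$ is a solution in the sense of Definition \ref{def:sol}.

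\begin{lem}\label{lem:L1}
Every probability density $\rho$ satisfies $\|\rho-M\|_{L^1}^2\le C\cS(\rho)$.
\end{lem}
\begin{proof}
Since $\rho$ and $M$ have equal mass, and $\frac\lambda2|y|^2-R=(\frac\lambda2|y|^2-R)_+-M^\theta$,
\[
\cS(\rho)=\int\Big(\int_M^\rho(s^\theta-M^\theta)\,ds+\Big(\frac\lambda2|y|^2-R\Big)_+\rho\Big)dy\ge\frac{\min(\theta,1)}2\int_{\{M>0\}}M^{\theta-1}(M-\rho)_+^2.
\]
The integral $\int_{\{M>0\}}M^{1-\theta}$ is finite, because $(1-\theta)/\theta>-1$. The claim follows from $\|\rho-M\|_{L^1}=2\int(M-\rho)_+$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Differential relations for the energies}
\begin{lem}\label{lem:rel}
For a solution of \eqref{mfg}, there is a constant $e$ such that, in distributions on $(0,T)$,
\be\label{virial}K-F=e,\qquad V''=2K-d\theta F,\ee
\be\label{Fineq}t^2F''+(4-2\al)tF'+2\lambda S_*t^{2\al-2}\ge0.\ee
\end{lem}
\begin{proof}
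Let $\vfi\in C_c^\infty(0,T)$. The time change $t\mapsto t+s\vfi(t)$ and the dilation $x\mapsto\exp(s\vfi(t))x$ produce competitors whose actions are, respectively,
\[
\int\Big(\frac K{1+s\vfi'}+(1+s\vfi')F\Big),\qquad\int\Big(\exp(2s\vfi)\big(K+s\vfi'V'+s^2\vfi'^2V\big)+\exp(-d\theta s\vfi)F\Big).
\]
Differentiating at $s=0$ gives \eqref{virial}.

For \eqref{Fineq}, apply \eqref{displ} with $q=1+\theta$ to the solutions of Lemma \ref{lem:approx}. We use $|D^2u|^2\ge(\Delta u)^2/d$, $(t\Delta u)^2\ge-2d\al t\Delta u-d^2\al^2$, and $\al(1+d\theta)=2-\al$. The result is
\[
t^2F_n''+(4-2\al)tF_n'+(2-\al)(2-2\al)F_n\ge t^2\int_{\Omega_n}m_n|Dm_n^\theta|^2.
\]
By Lemmas \ref{lem:approx} and \ref{lem:conv} and Fatou's lemma, it follows that
\be\label{Flim}
t^2F''+(4-2\al)tF'+(2-\al)(2-2\al)F\ge t^2I(m(t)),\qquad I(\rho):=\int_{\{\rho>0\}}\rho|D\rho^\theta|^2.
\ee
In particular, $I(m(t))<\infty$ for a.e. $t$. At such times $m^{\theta+1/2}\in H^1$, as one sees by truncating this continuous function at small positive levels.

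Since $\int\rho D\rho^\theta\cdot y=-d\theta\cF(\rho)$, the second inequality of \eqref{entropy} can be written as $I(\rho)\ge2\lambda(1+d\theta)\cF(\rho)-2\lambda S_*$. For $\rho=\mu(\cdot,t)$, this becomes
\[t^2I(m(t))\ge(2-\al)(2-2\al)F-2\lambda S_*t^{2\al-2}.\]
Inserting this into \eqref{Flim} proves \eqref{Fineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
The density is continuous, has constant mass, and is bounded locally in time, so $F$ is continuous on $(0,T)$. Let $G$ be the right side of \eqref{Eexp}, with $K$ replaced by $F+e$. By \eqref{virial}, $G$ is continuous, and $G'=2t\Psi$ in distributions, where
\[\Psi=(1-\al)(F+e)+(2-\al)F+tF'-\al S_*t^{2\al-2}.\]
Now $t\Psi'$ is exactly the left side of \eqref{Fineq}. Hence $\Psi$ is nondecreasing, and $\Phi(s)=G(\sqrt s)$ is convex.

As $t\to0$, \eqref{reg} gives $t^2F\le Ct^{2\al}\to0$. Then $|tV'|^2\le4Vt^2(F+e)\to0$, and $G(t)\to\al V(0)=\al\sigma^2/2$. Finally, $t^{2\al}\cE=G$ a.e., and $\cE$ is lower semicontinuous by Theorem \ref{thm:reg} and Fatou's lemma. Therefore $t^{2\al}\cE\le G$ everywhere.
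\end{proof}

\section{Estimates for the density and the velocity}\label{sec:est}

\subsection{Bounds for the density and the flux}
The first lemma is a Moser iteration of the kind carried out in \cite{LaSa,Porretta}. We include it because the constant must not depend on the period.

\begin{lem}\label{lem:moser}
Let $(u,m)$ be a classical solution of \eqref{mfge} on $\R^d\times[t_1,t_2]$, with period $L\ge1$ and unit mass per period. Then $m\le C\zeta^{-d}$, where $\zeta=(t-t_1)(t_2-t)$ and $C=C(t_2-t_1)$.
\end{lem}
\begin{proof}
Let $q\ge2$ and $g=(m^{q/2}-1)_+$. Then $\vfi_q\le2\|g\|_2^2+3$ and $\|g\|_1\le\vfi_{q/2}$, while \eqref{displ} gives $\vfi_q''\ge2\theta\|Dg\|_2^2$. Nash's inequality
\[\|g\|_2^2\le\delta\|Dg\|_2^2+C\delta^{-d/2}\|g\|_1^2,\qquad0<\delta\le1,\]
holds uniformly in $L\ge1$, by subdivision into cubes of side comparable to $\sqrt\delta$. Therefore
\[\vfi_q\le\delta\vfi_q''+C\delta^{-d/2}\vfi_{q/2}^2+3,\qquad0<\delta\le1.\]
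Let $N_q=\max\zeta^{d(q-1)}\vfi_q$. At the maximum point, $\vfi_q''\le Cq^2\zeta^{-2}\vfi_q$. Taking $\delta$ to be a small multiple of $\zeta^2/q^2$, we get $N_q\le Cq^d\max(1,N_{q/2})^2$. Since $N_1=1$, the numbers $N_q^{1/q}$ are bounded along $q=2^j$.
\end{proof}

\begin{prop}[Weighted gradient bound]\label{prop:bern}
Let $0<\vep\le1$, and let $(u,m)$ be a smooth solution of \eqref{mfge} in $\overline{Q_1}$ with $\osc u\le\omega$. Then
\[m(1+|Du|^4)\le C(\omega)\qquad\text{in }Q_{1/2}.\]
\end{prop}
\begin{proof}
Let $\cL=X^2+\chi\Delta$, so that $\cL Z\le0$ at an interior maximum of $Z$. Write $P=\chi|D\log m|^2$, and note that $D\chi=\theta^2m^\theta D\log m$, whence $|D\chi|\le\theta\chi|D\log m|$. From \eqref{ident} and $Xf=\chi\Delta u$,
\be\label{Lid}
\cL\log m\ge|D^2u|^2-\theta P,\qquad\cL u=Du\cdot Df,\qquad\cL Du=-\Delta u\,D\chi-D^2uDf.
\ee
Normalize $0\le u\le\omega$. In $Q_r$, $r\le1$, consider
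\[Z=\log m+g(Du)+\tfrac k2u^2+a\log\zeta,\qquad\zeta=r^2-|x|^2-t^2.\]
Here $0<k\le1$, $a\in\{2/\theta,4\}$, and $g=g(\xi)$ satisfies $|g_\xi|^2+|g_{\xi\xi}|\le\Gamma$, where $\Gamma\chi\le1$ in $Q_r$. By \eqref{Lid} and Young's inequality, with $C$ independent of $k$ and $\Gamma$,
\begin{align*}
\cL g(Du)&=g_\xi\cdot\cL Du+g_{\xi\xi}Df\cdot Df+\chi\operatorname{tr}\big(g_{\xi\xi}(D^2u)^2\big)\ge-CP-C\Gamma\chi|D^2u|^2,\\
\cL\big(\tfrac k2u^2\big)&=ku\,Du\cdot Df+k(H+f)^2+2k\chi H\ge k(H+f)^2-P-Ck^2\chi H,\\
\cL\log\zeta&\ge-P-C(1+H+\chi)\zeta^{-2}.
\end{align*}
At a maximum point of $Z$, the condition $DZ=0$ gives
\[P\le C\big(\Gamma\chi|D^2u|^2+k^2\chi H+\chi\zeta^{-2}\big).\]
Hence, at that point,
\be\label{bern}
(1-C\Gamma\chi)|D^2u|^2+k(H+f)^2\le Ck^2\chi H+C(1+H+\chi)\zeta^{-2}.
\ee

We use this twice. First take $g=0$, $\Gamma=0$, $r=1$, and $a=2/\theta$. If $m\le1$ at the maximum point, then $Z\le C$. Otherwise $f\ge m^\theta\ge1$ and $\chi\le(1+\theta)f$ there, so $\chi H\le C(H+f)^2$. For small $k$, \eqref{bern} gives $m^\theta\le H+f\le C\zeta^{-2}$, and again $Z\le C$. Thus $m$ and $\chi$ are bounded in $Q_{3/4}$.

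Next take $g(\xi)=2\log(\Lambda^2+|\xi|^2)$, $r=3/4$, $a=4$, and $k=1$. Since $\Gamma=O(\Lambda^{-2})$, we can fix $\Lambda\ge1$ so large that $\Gamma\chi\le1$ and $C\Gamma\chi\le1$ in $Q_{3/4}$. If $\log m+g(Du)\le0$ at the maximum point, then $Z\le C$. Otherwise $f\ge-g(Du)\ge-H/2-C$ there, and \eqref{bern} gives $H\le C\zeta^{-2}$. Since $m$ is bounded, $Z\le C$ in this case too.
\end{proof}

\subsection{A modulus of continuity for the density}
The next argument is a De Giorgi alternative for affine functions of $\nabla u$, as in \cite{SV,CF,Mooney}. The integration by parts in Case 1 goes back to the theory of the $p$-Laplacian \cite{DiB}. It requires a bound on the flux only, which is what Proposition \ref{prop:bern} provides.

\begin{prop}[Alternative]\label{prop:alt}
Under the assumptions of Proposition \ref{prop:bern}, let $\delta\in(0,1)$. There is $r=r(\delta,\omega)>0$ such that, for each $z\in Q_{1/4}$, either $f\le2\delta$ in $Q_r(z)$, or $\|(\nabla u,m,f)\|_{C^k(Q_r(z))}\le C(k,\delta,\omega)$ for every $k$.
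\end{prop}
\begin{proof}
Constants in this proof may depend on $\delta$ and $\omega$, but not on $\vep$. The field $A=(mDu,-m)$ is bounded in $Q_{1/2}$ and has zero space-time divergence. For $b\in\R^d$, set $\partial_b=\partial_t+b\cdot D$ and
\[\ell_b=-\partial_bu-\tfrac12|b|^2=f-\tfrac12|Du+b|^2,\qquad\text{so that}\quad f=\max_b\ell_b.\]
Differentiating $A$, we find
\be\label{lin}
\partial_bA=-\mathsf a\nabla\ell_b,\qquad\nabla\cdot(\mathsf a\nabla\ell_b)=0,\qquad\mathsf a=\frac m\chi(Du,-1)\otimes(Du,-1)+m\begin{pmatrix}I&0\\0&0\end{pmatrix}.
\ee
On $\{f\ge\delta/2\}\cap Q_{1/2}$ we have $(\delta/2)^{1/\theta}\le m\le C$, and hence $|Du|\le C$. So $\mathsf a$ is bounded and uniformly elliptic on this set. Fix $s\le1/8$, center all balls at $z$, and let $\nu\in(0,1)$ be a small constant.

\textbf{Case 1.} \emph{For some $b$, $|\{\ell_b<\delta\}\cap Q_s|\le\nu|Q_s|$.} We claim that $\ell_b\ge\delta/2$ in $Q_{s/2}$. Since $\ell_b\ge\delta$ at some point, $|b|\le C$. The dilation $u\mapsto u(z+s\,\cdot)/s$ preserves all the bounds above, so we may take $s=1$. Set
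\[r_j=\tfrac12(1+2^{-j}),\quad k_j=\delta r_j,\quad Y_j=|\{\ell_b<k_j\}\cap Q_{r_j}|,\quad\psi=\min\big((k_j-\ell_b)_+,\,k_j-k_{j+1}\big).\]
Let $\zeta$ be a standard cutoff between $Q_{r_{j+1}}$ and $Q_{r_j}$. Testing \eqref{lin} with $\zeta^2\psi$,
\[
\int\zeta^2\mathsf a\nabla\psi\cdot\nabla\psi=-\int\psi\,\partial_bA\cdot\nabla\zeta^2=\int A\cdot\big(\partial_b\psi\,\nabla\zeta^2+\psi\,\partial_b\nabla\zeta^2\big).
\]
As $\nabla\psi$ vanishes outside $\{f\ge\delta/2\}$ and $A$ is bounded, this gives $\int|\nabla(\zeta\psi)|^2\le C4^jY_j$. The Sobolev inequality in $W^{1,1}$ then yields
\[(k_j-k_{j+1})Y_{j+1}^{d/(d+1)}\le C\int|\nabla(\zeta\psi)|\le C2^jY_j.\]
Thus $Y_{j+1}\le C16^jY_j^{1+1/d}$, and $Y_j\to0$ if $\nu$ is small. This fixes $\nu$ and proves the claim.

In particular, $f\ge\delta/2$ in $Q_{s/2}$. There $\nabla u$ is bounded, its components solve a uniformly elliptic equation with matrix $\mathsf a$, and $\mathsf a$ is a smooth function of $\nabla u$, uniformly in $\vep$. The De Giorgi--Nash and Schauder estimates bound all derivatives of $\nabla u$, $f$, and $m$ in $Q_{s/4}$.

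\textbf{Case 2.} \emph{For every $b$, $|\{\ell_b<\delta\}\cap Q_s|>\nu|Q_s|$.} The function $g=(\ell_b-\delta)_+$ is a subsolution of \eqref{lin}, and remains one if $\mathsf a$ is replaced by the identity on $\{f\le\delta\}$. The weak Harnack inequality \cite[Thm. 8.18]{GT}, applied to $\sup_{Q_{2s}}g-g$, gives $\sup_{Q_{s/2}}g\le(1-c)\sup_{Q_{2s}}g$, with $c>0$ independent of $b$. Taking the supremum over $b$,
\[\sup_{Q_{s/2}}(f-\delta)_+\le(1-c)\sup_{Q_{2s}}(f-\delta)_+.\]

Apply this dichotomy with $s=4^{-i}/8$, $i=0,1,\dots$. Since $f\le C$ in $Q_{1/2}(0)$, after a bounded number of steps either Case 1 has occurred or $(f-\delta)_+\le\delta$.
\end{proof}

\begin{cor}\label{cor:comp}
Let $(u_n,m_n)$ satisfy the assumptions of Proposition \ref{prop:bern}, with $\vep_n\to0$ and $\omega$ fixed. Along a subsequence, $m_n$ converges uniformly in $Q_{1/4}$ to a function $m$, whose modulus of continuity depends only on $\omega$, and $(\nabla u_n,m_n)$ converges in $C^\infty_{\rm loc}(\{m>0\})$. On $\{m\ge\delta\}$, each derivative of the limit is bounded in terms of $\delta$ and $\omega$.
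\end{cor}
\begin{proof}
By Proposition \ref{prop:alt}, the functions $(f_n)_+$ have a common modulus of continuity. Since $m_n\le C$, we have $m_n^\theta-(f_n)_+\to0$ uniformly, so the Arzel\`a--Ascoli theorem applies. Where $m^\theta>2\delta$, the second alternative of Proposition \ref{prop:alt} holds for large $n$.
\end{proof}

\subsection{Scale-invariant interior estimates}
The oscillation bound required above is supplied by a single calibrated curve.

\begin{lem}\label{lem:osc}
Let $(u_n,m_n)$ solve \eqref{mfge} on $\R^d\times[-2,2]$, with $\vep_n\to0$. Let $\gamma$ be calibrated, with $\gamma(\pm2)\in B_L$. If $f_n\le P+o(1)$ in $B_L\times[-2,2]$ for some $P\ge0$, then
\[
\osc_{B_L\times[-1,1]}u_n\le4L^2+6P+o(1),\qquad\int_{-2}^2|\dot\gamma|^2\le\frac14|\gamma(2)-\gamma(-2)|^2+8P.
\]
\end{lem}
\begin{proof}
Integrating $\ell_b\le f$ along a segment, we have, for $x,y\in B_L$ and $s<t$,
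\be\label{segment}u_n(x,s)-u_n(y,t)\le\frac{|x-y|^2}{2(t-s)}+P(t-s)+o(1).\ee
Let $a_n^\pm=u_n(\gamma_n(\pm2),\pm2)$. In $B_L\times[-1,1]$, it follows that
\[a_n^--2L^2-3P-o(1)\le u_n\le a_n^++2L^2+3P+o(1).\]
By \eqref{calib}, $a_n^+\le a_n^-+o(1)$, which proves the first claim. The second follows by comparing the bounds \eqref{calib} and \eqref{segment} for $a_n^--a_n^+$.
\end{proof}

We will use the symmetries of \eqref{mfge}. Given $\rho,h>0$ and $x_0,b\in\R^d$, set
\be\label{sym}
\begin{gathered}
t=\rho s,\qquad x=x_0+bt+\rho h^{\theta/2}y,\\
\tilde m(y,s)=\frac{m(x,t)}h,\qquad\tilde u(y,s)=\frac{u(x,t)+b\cdot x-\frac12|b|^2t+\vep t\log h}{\rho h^\theta}.
\end{gathered}
\ee
Then $(\tilde u,\tilde m)$ solves \eqref{mfge} with parameter $\vep h^{-\theta}$, and calibrated curves are mapped to calibrated curves. Solutions of \eqref{mfg} are preserved by
\be\label{scale}
(m,v)\mapsto\big(\rho^{d\al}m(\rho^\al x,\rho t),\ \rho^{1-\al}v(\rho^\al x,\rho t)\big),
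\ee
which keeps the mass and divides both $T$ and $c_T$ by $\rho$.

\begin{lem}\label{lem:conv}
In Lemma \ref{lem:approx}, $m_n\to m$ locally uniformly in $\R^d\times(t_1,t_2)$. In the part of this strip where $m>0$,
\[(Du_n,\partial_tu_n,m_n)\to(-v,\tfrac12|v|^2-m^\theta,m)\quad\text{in }C^\infty_{\rm loc}.\]
Moreover, $m|v|^4$ is locally bounded in the strip.
\end{lem}
\begin{proof}
By Lemma \ref{lem:moser}, the $f_n$ are bounded above on compact subintervals of $(t_1,t_2)$. After a time translation and a dilation, apply Lemma \ref{lem:osc} with any calibrated curve and arbitrarily large $L$. This bounds the oscillation of $u_n$ near every point. Proposition \ref{prop:bern} and Corollary \ref{cor:comp} now apply, and part 1 of Lemma \ref{lem:approx} identifies the limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:conv}, $m$ is continuous. On compact subsets of $\{m>0\}$, the smooth field $(-v,\frac12|v|^2-m^\theta)$ is a uniform limit of gradients. Its integral over every loop vanishes, so it equals $\nabla u$ for some $u\in C^\infty(\{m>0\})$. The equations then hold classically in $\{m>0\}$.

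By \eqref{scale}, it suffices to prove \eqref{reg} at a time where $r=4$. Translate that time to $0$, and apply Lemma \ref{lem:approx} on $J=[-3,3]$. Lemma \ref{lem:moser} gives $m\le h_0$ on $\R^d\times[-2,2]$, with $h_0=h_0(d,\theta)$. This is the first bound.

Let $\gamma\in\supp\eta$ be such that $m>0$ at $z_0=(\gamma(0),0)$. Such points are dense in $\{m(\cdot,0)>0\}$, so it is enough to prove the second bound at $z_0$. For $\rho\le1$ and $h>0$, make the change of variables \eqref{sym}, where $x_0+bt$ is the affine function that agrees with $\gamma$ at $t=\pm2\rho$. The transformed curve satisfies $\tilde\gamma(\pm2)=0$. Call $(\rho,h)$ \emph{admissible} if $\tilde m\le1$ in $B_4\times[-2,2]$. The pair $(1,h_0)$ is admissible.

For an admissible pair, Lemma \ref{lem:conv} allows us to apply Lemma \ref{lem:osc} with $L=4$ and $P=1$. We get $\int|\dot{\tilde\gamma}|^2\le8$, and so $|\tilde\gamma(0)|\le\sqrt8<3$. Consequently $m(z_0)\le h$, and $\osc\tilde u_n\le71$ in $Q_1(\tilde z_0)$ for large $n$. Corollary \ref{cor:comp} thus holds with constants depending only on $d$ and $\theta$. There are two possibilities.

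If $m(z_0)\ge h/4$, then $|D\tilde m|+|D^2\tilde u|\le C$ at $\tilde z_0$, that is,
\be\label{stop}|Dm(z_0)|\le C\rho^{-1}h^{1-\theta/2},\qquad|D^2u(z_0)|\le C\rho^{-1}.\ee
If $m(z_0)<h/4$, then $\tilde m\le1/2$ in $Q_{r_0}(\tilde z_0)$, for some $r_0=r_0(d,\theta)$. Fix $\tau\in(0,1)$ with $4\sqrt\tau+6\tau<r_0$. Since $|\tilde\gamma(\pm2\tau)-\tilde\gamma(0)|\le4\sqrt\tau$, the slanted cylinder associated with $(\tau\rho,h/2)$ lies in this ball. Hence $(\tau\rho,h/2)$ is admissible.

Starting from $(1,h_0)$, and using $m(z_0)>0$, we reach an admissible pair $(\tau^j,2^{-j}h_0)$ for which \eqref{stop} holds. As $2^j\le h_0/m(z_0)$, we obtain $|Dm|+|D^2u|\le Cm^{-N}$ at $z_0$, with $N=\theta/2+\log_2(1/\tau)$. This proves \eqref{reg}.

Finally, $m|Du|^4$ is locally bounded, so $|m_t|=|Du\cdot Dm+m\Delta u|\le Cm^{-N-1}$ on the intersection of $\{m>0\}$ with any compact subset of $\R^d\times(0,T)$. Thus $m^{N+2}$ is locally Lipschitz, and $m$ is locally H\"older continuous.
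\end{proof}

\subsection{Exact rates for the trajectories and the support}
We next show that almost every agent stays close to a straight line. The perturbation of measures on curves used below is familiar from \cite{AF,CMS}.

\begin{prop}\label{prop:traj}
Let $(m,v)$ solve \eqref{mfg}, with $T<\infty$. There is a probability measure $\eta$ on $C([0,T];\R^d)$, with marginals $m(t)$ and concentrated on integral curves of $v$, such that for $\eta$-a.e. $\gamma$,
\be\label{traj}
\int_0^t|\dot\gamma-b_\gamma|\le Ct^\al\quad(0\le t\le T),\qquad\int_{T/4}^{3T/4}|\dot\gamma-b_\gamma|^2\le CT^{2\al-1}.
\ee
Here $b_\gamma$ is the mean of $\dot\gamma$ over $[T/4,3T/4]$. For \eqref{mfg}--\eqref{tc} with $0\le c_T\le\kappa T$, one also has $|b_\gamma|\le C(\kappa)T^{\al-1}$.
\end{prop}
\begin{proof}
By \eqref{scale}, we may take $T=1$. Concatenating the measures given by Theorem \ref{thm:ot} on consecutive compact intervals, we obtain a measure $\eta$ on $C((0,1);\R^d)$.

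Let $J\subset(0,1)$ be a compact interval, $h\in H_0^1(J;\R^d)$, and $\Gamma$ a Borel set of curves. Move a fraction $s$ of $\eta|_\Gamma$ by the map $\gamma\mapsto\gamma+h$. The new marginals are $m+s(\rho(\cdot-h)-\rho)$, where $\rho\le m$ is the marginal of $\eta|_\Gamma$. All these densities lie in $L^{1+\theta}(\R^d\times J)$, so we may differentiate the action at $s=0^+$. Minimality gives
\be\label{firstvar}
\int_\Gamma\int_J\Big(\frac12|\dot\gamma|^2+m^\theta(\gamma,t)\Big)dt\,d\eta\le\int_\Gamma\int_J\Big(\frac12|\dot\gamma+\dot h|^2+m^\theta(\gamma+h,t)\Big)dt\,d\eta.
\ee
Let $\Gamma$ be arbitrary, and let $h$ range over a countable dense set. Writing $b_J$ for the mean of $\dot\gamma$ on $J$, we infer that
\[\int_J|\dot\gamma-b_J|^2\le2\int_J\|m(t)\|_\infty^\theta\,dt\qquad\text{for a.e. }\gamma.\]
For $J_k=[2^{-k},3\cdot2^{-k}]$, $k\ge2$, the right side is at most $C2^{-k(2\al-1)}$, by \eqref{reg}. Consecutive intervals overlap in a fixed proportion of their length, so $|b_{J_{k+1}}-b_{J_k}|\le C2^{k(1-\al)}$. Since $\al<1$ and $b_{J_2}=b_\gamma$, it follows that
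\[|b_{J_k}-b_\gamma|\le C2^{k(1-\al)},\qquad\int_{J_k}|\dot\gamma-b_\gamma|\le C2^{-k\al}.\]
Summing over $k$, and arguing symmetrically near $t=1$, we get \eqref{traj}. In particular, the curves extend continuously to $[0,1]$, with marginals $m(0)$ and $m(1)$ at the endpoints.

For \eqref{tc}, comparison with the flow that is at rest after $t=1/4$ gives $\cA_{[1/4,1]}+c_TF(1)\le C(\kappa)$. Now \eqref{firstvar} holds on $J=[1/4,1]$ with $h(1)$ free, once the terminal costs $c_Tm^\theta(\cdot,1)$ are added on both sides. Replace $h$ by $h+\min(4t-1,1)z$, and average over $z\in B_1$. For $t\ge1/2$, the average of $m^\theta(\cdot,t)$ over any unit ball is at most $1+CF(t)$, while for $t\le1/2$ we have \eqref{reg}. Hence
\[\int_J|\dot\gamma|^2\le\int_J|\dot\gamma+\dot h|^2+C(\kappa)\qquad\text{for a.e. }\gamma.\]
Letting $\dot h$ range over a countable dense subset of $L^2(J;\R^d)$, we obtain $\int_J|\dot\gamma|^2\le C(\kappa)$, which bounds $b_\gamma$.
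\end{proof}

\begin{cor}[Finite speed of propagation]\label{cor:supp}
For a solution of \eqref{mfg}--\eqref{tc} or \eqref{mfg}--\eqref{pp} satisfying \eqref{A1}, one has, with $C=C(\kappa)$,
\be\label{moments}
\int|b_\gamma|^2d\eta\le CT^{2\al-2},\qquad\int_{T/4}^{3T/4}K\le CT^{2\al-1},\qquad\max_{[0,T]}V\le CT^{2\al}.
\ee
If \eqref{A2} also holds and $T\ge1$, then $\supp m(t)\subset B_{\kappa+Ct^\al}$ for all $t\in[0,T]$, and
\be\label{wbound}\supp\mu(\cdot,t)\subset B_C,\qquad\mu|w|^4\le C\qquad\text{for }1\le t\le T/2.\ee
\end{cor}
\begin{proof}
By \eqref{traj}, $|b_\gamma|\le|\gamma(T)-\gamma(0)|/T+CT^{\al-1}$. Using this for \eqref{pp}, and the last claim of Proposition \ref{prop:traj} for \eqref{tc}, we get the first bound in \eqref{moments}. Under \eqref{A2}, we get in the same way $|b_\gamma|\le CT^{\al-1}$ a.e. The rest of \eqref{moments} and the support bounds follow from \eqref{traj}.

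For the last claim, rescale by \eqref{scale} so that the given time becomes $4$, and apply Lemma \ref{lem:approx} on $[1,7]$. On this interval the support of $m$ lies in a fixed ball, and so do the calibrated curves given by that lemma. Lemmas \ref{lem:moser} and \ref{lem:osc}, Proposition \ref{prop:bern}, and Lemma \ref{lem:conv} give $m|v|^4\le C$ at time $4$. This implies \eqref{wbound}.
\end{proof}

\section{Convergence results for the finite horizon problems}\label{sec:fin}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{moments}, \eqref{reg}, and \eqref{Eexp}, there is $t_1\in[T/2,3T/4]$ with $\Phi(t_1^2)\le CT^{2\al}$. For $t\le T/2$, Proposition \ref{prop:convex} gives
\[t^{2\al}\cE(t)\le\Phi(0)+\frac{t^2}{t_1^2}\Phi(t_1^2)\le\frac\al2\sigma^2+Ct^2T^{2\al-2}.\]
This is \eqref{mainE}. Since $t^{1-\al}(Du-D\cU)=-w$, Lemma \ref{lem:L1} yields \eqref{main1}.

For the remaining claims, we use the elementary inequality
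\be\label{interp}\|g\|_{L^\infty(\R^d)}\le C[g]_{C^s}^{\frac d{d+s}}\|g\|_{L^1(\R^d)}^{\frac s{d+s}},\qquad0<s\le1.\ee
For $t\le T/2$, \eqref{reg} gives
\be\label{regmu}\mu\le C,\qquad|D\mu|+|Dw|\le C\mu^{-N}\quad\text{in }\{\mu>0\}.\ee
Thus $\mu^{N+1}$ is Lipschitz in $y$, and $\mu-M$ is bounded in a H\"older space, uniformly in $t$ and $T$. By \eqref{main1} and \eqref{interp},
\be\label{muinf}\|\mu-M\|_\infty\le C\min(1,\delta_T)^\beta.\ee
Interpolating between $L^1$ and $L^\infty$, and undoing the rescaling, we obtain \eqref{mainp}.

Assume now \eqref{A2} and $t\ge1$, so that $\delta_T\le C$. Let $g=\mu|w|^2$. By \eqref{wbound}, $g^2\le C\mu$, so $g$ is continuous on $\R^d$. In $\{g>0\}$, \eqref{wbound} and \eqref{regmu} give
\[|Dg|\le|D\mu||w|^2+2\mu|w||Dw|\le C\mu^{-N-1/2}\le Cg^{-2N-1}.\]
Hence $g^{2N+2}$ is Lipschitz. Since $\|g\|_1\le C\delta_T^2$, \eqref{interp} gives $\|g\|_\infty\le C\delta_T^{2\beta}$, after decreasing $\beta$. Next, in $\{\mu>0\}$, the first equation of \eqref{mfg} gives
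\[t^{2-2\al}(u_t-\cU_t)=\tfrac12|w|^2+\al y\cdot w-(\mu^\theta-M^\theta)-\big(\tfrac\lambda2|y|^2-R\big)_+.\]
As $\mu$ and its support are bounded, \eqref{muinf} implies
\[t^{2-2\al}\mu\,|u_t-\cU_t|\le C\big(g+\sqrt g+|\mu-M|\big)\le C\delta_T^\beta.\]
This proves \eqref{mainu} for $p=\infty$. The other values of $p$ follow because $\supp\mu\subset B_C$.
\end{proof}

\section{The infinite horizon system}\label{sec:inf}
In this section, constants may also depend on $m_0$ and $\kappa$. The action on $[0,\infty)$ may be infinite, so we renormalize it. For a flow of finite action on $[0,s]$, let
\[\cR_s=\cA_{[0,s]}-\frac{\al V(s)}s-S_*\int_1^st^{2\al-2}dt.\]
By \eqref{Eexp},
\be\label{Rdiff}\cR_{s'}-\cR_s=\int_s^{s'}t^{2\al-2}\cE\,dt\ge0\qquad\text{for }s<s'.\ee

\begin{lem}\label{lem:compare}
Let $(m,v)$ be minimal on $[0,2s]$, and let $(\tilde m,\tilde v)$ be a flow of finite action on $[0,s]$ with $\tilde m(0)=m(0)$. Then
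\[\cR_s(m)\le\cR_s(\tilde m)+Cs^{2\al-1}\big(\cS(\tilde\mu(s))+\cS(\mu(2s))\big).\]
\end{lem}
\begin{proof}
In the variables \eqref{resc}, the continuity equation reads $t\mu_t+\dv(\mu w)=0$. Extend $\tilde m$ to $[s,2s]$ by letting $\tilde\mu$ follow the $W_2$ geodesic from $\tilde\mu(s)$ to $\mu(2s)$, at constant speed in $\log t$. By part 2 of Theorem \ref{thm:ot}, the relative energy of this extension is at most $C(\cS(\tilde\mu(s))+\cS(\mu(2s)))$. Since $\cR_s(m)\le\cR_{2s}(m)\le\cR_{2s}(\tilde m)$, the claim follows from \eqref{Rdiff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
\emph{The rate.} Suppose that $T=\infty$ and $K=F$ a.e. By \eqref{reg}, $K\le Ct^{2\al-2}$, and $|V'|^2\le4VK$ then gives $V\le C(1+t^{2\al})$. By \eqref{Eexp}, $\Phi(s)\le C(1+s^\al)$. A convex function with a sublinear upper bound is nonincreasing, so
\be\label{Einf}\cE(t)\le\tfrac\al2\sigma^2t^{-2\al}.\ee
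The bounds \eqref{main1} and \eqref{mainp} follow as in Section \ref{sec:fin}.

\emph{Uniqueness.} Let $m^1$ and $m^2$ be two solutions as in part 1, and let $\tilde m$ be the flow obtained by averaging their densities and momenta. By \eqref{Einf} and the convexity of $\cS$, Lemma \ref{lem:compare} gives $\cR_s(m^i)\le\cR_s(\tilde m)+C/s$ for $i=1,2$. Since $V$ is linear and the kinetic energy is convex, averaging these inequalities yields
\[\int_0^s\Big(\frac{\cF(m^1)+\cF(m^2)}2-\cF\Big(\frac{m^1+m^2}2\Big)\Big)dt\le\frac Cs.\]
The integrand is nonnegative. Letting $s\to\infty$, we get $m^1=m^2$, and then $v^1=v^2$ by minimality.

\emph{Existence and convergence.} Let $(m^T,v^T)$ be as in part 2. Such families exist, for instance with \eqref{tc} and $c_T=T$. By \eqref{traj} and \eqref{moments}, $m^T(t)$ is the law of $\gamma(0)+\xi+tb_\gamma$, where $|\xi|\le Ct^\al$ and $b_\gamma\to0$ in mean square. Hence, along any sequence $T\to\infty$, the measures $m^T(t)$ are relatively compact in $\cP_2$. Applying Lemma \ref{lem:compare} with $\tilde m\equiv m_0$, and using \eqref{mainE}, we see that $\cA_{[0,s]}(m^T)$ is bounded for each $s$. A subsequence therefore converges to a flow $(m,v)$ in $C_{\rm loc}([0,\infty);\cP_2)$, with weak convergence of the momenta. The action is lower semicontinuous under this convergence, and $V$ is continuous. So \eqref{mainE} and \eqref{Rdiff} give
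\be\label{limbd}\cS(\mu(s))\le Cs^{-2\al},\qquad\int_s^{2s}t^{2\al-2}\cE\,dt\le C/s.\ee

Take any competitor of finite action for $m$ on $[0,s_0]$, and continue it by $m$ to obtain a flow $\tilde m$. Apply Lemma \ref{lem:compare} to $m^T$ and $\tilde m$, with $s>s_0$, and let $T\to\infty$. We obtain
\[\cA_{[0,s_0]}(m)-\cA_{[0,s_0]}(\tilde m)=\cR_s(m)-\cR_s(\tilde m)\le C/s.\]
As $s$ is arbitrary, $(m,v)$ is minimal on $[0,s_0]$. By \eqref{Edef}, the constant $e$ of \eqref{virial} satisfies $|e|\le K+F\le Ct^{2\al-2}(1+\cE)$ a.e. Averaging over $[s,2s]$, using \eqref{limbd}, and letting $s\to\infty$, we find $e=0$. This proves existence. By uniqueness, the whole family converges.

The spatial H\"older bound given by \eqref{reg} upgrades the convergence of $m^T$ to locally uniform convergence. On compact subsets of $\{m>0\}$, \eqref{reg} and the equation $v_t+(v\cdot D)v=Dm^\theta$ then give $|\nabla v^T|\le C(1+|v^T|)$ for large $T$. Since $v^T$ is bounded in $L^2$ on these sets, it is locally bounded and equicontinuous there, and it converges locally uniformly to $v$.
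\end{proof}

\end{document}
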